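\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\given}{\,\vert\,}

\begin{document}

\begin{center}
{\Large\textbf{Exact Privacy Guarantees for Poisson-Distributed Synthetic Data}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Summary.}
The Poisson-gamma synthesizer protects a table of counts by replacing it with a posterior predictive draw that has a fixed total. Its existing privacy criterion combines an inequality for two groups with a step that pools all groups but one. We determine the privacy loss exactly, for any number of groups, any population sizes and any gamma priors. This gives a necessary and sufficient condition for $\eps$-differential privacy. We treat both the conditional distribution that defines the synthesizer and the two-stage procedure proposed for sampling from it, which is in general a different mechanism. With $I$ groups, the loss is attained at one of $I+1$ explicit pairs of neighboring tables. The only exception arises for the conditional distribution when one particular shape parameter is below one, in which case a one-dimensional family of pairs must be added. The existing criterion turns out to be neither necessary nor sufficient. When it reports $\eps$, the true loss can approach $2\eps$ for the conditional distribution and, if $\eps>\log2$, can be arbitrarily large for the two-stage procedure. We also give a valid criterion for the truncated synthesizer.

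\section{Introduction}
Agencies that publish small-area health statistics, such as the county-level death counts on CDC WONDER, must protect the individuals behind the small cells. One option is to publish synthetic counts drawn from a model fitted to the confidential table \citep{rubin,little}, and the usual standard for such a release is differential privacy \citep{dwork}. Two tables $\by$ and $\bx$ with the same public total are \emph{neighbors} if one is obtained from the other by moving a single event. The \emph{privacy loss} of a synthesizer $p(\bz\given\by)$ is
\begin{align}
\eps^*=\max_{\by,\bx\text{ neighbors}}\;\max_{\bz}\;\log\frac{p(\bz\given\by)}{p(\bz\given\bx)},\label{eq:loss}
\end{align}
and the synthesizer is $\eps$-differentially private if and only if $\eps^*\le\eps$.

For the multinomial-Dirichlet synthesizer of \citet{onthemap}, with $N$ synthetic events and prior weights $a_i$, the loss is $\log(1+N/\min_ia_i)$. \citet{quick19} introduced the Poisson-gamma synthesizer to accommodate unequal population sizes and event rates. Its normalizing constant depends on the data, and Theorem~1 of that paper bounds the ratio of two such constants when there are two groups. A criterion for larger tables is then obtained by comparing each group with the others pooled together. \citet{quick21} restates this criterion and extends the argument to synthetic counts truncated to prior predictive intervals. Related work gives $(\eps,\delta)$ guarantees for independent Poisson draws \citep{jackson} and studies posterior predictive synthesis under Pitman--Yor priors \citep{menicucci}. \citet{gong} show in general that conditioning a private mechanism on an invariant costs at most a factor of two. To our knowledge, the value of~\eqref{eq:loss} for the Poisson-gamma synthesizer has not been found, even for two groups.

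Our aim is to find it. In Section~\ref{sec:methods} we replace the two-group inequality with an identity that holds for every table (Theorem~\ref{thm:identity}), and then carry out the maximization in~\eqref{eq:loss} (Theorem~\ref{thm:main}). Section~\ref{sec:ex} compares the answer with the existing criteria, and Section~\ref{sec:disc} discusses its use and its limits. The longer proofs are in the appendices.

\section{Methods}\label{sec:methods}
There are $I\ge2$ groups, and group $i$ has population $n_i>0$ and confidential count $y_i$. The total $y_\cdot\ge1$, the populations and all hyperparameters are public. The synthetic table has total $N\ge1$. The usual choice is $N=y_\cdot$, but our theorems do not need it. We write $\be_i$ for the $i$th unit vector and $(c)_z=\Gamma(c+z)/\Gamma(c)$. Every ordered pair of neighbors has the form
\begin{align}
\by=\bw+\be_i,\qquad\bx=\bw+\be_j,\qquad i\ne j,\label{eq:nbr}
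\end{align}
where $\bw$ is the table of the $y_\cdot-1$ events that they share.

\subsection{Two Poisson-gamma synthesizers}\label{sec:two}
The model is $y_i\given\lambda_i\sim\text{Pois}(n_i\lambda_i)$ with independent priors $\lambda_i\sim\text{Gamma}(a_i,b_i)$, where $a_i,b_i>0$. Put
\[
q_i=\frac{n_i}{b_i+2n_i},\qquad s_i=\frac{n_i}{b_i+n_i}=\frac{q_i}{1-q_i}.
\]
The posterior predictive counts are independent negative binomials. Conditioning on their total, as in \citet{quick19}, gives the \emph{conditional synthesizer}
\begin{align}
p(\bz\given\by)=\frac1{H_N(\ba+\by)}\prod_l\frac{(a_l+y_l)_{z_l}\,q_l^{z_l}}{z_l!},
\qquad\sum_{n\ge0}H_n(\bc)t^n=\prod_l(1-q_lt)^{-c_l}.\label{eq:cond}
\end{align}
An unsubscripted $n$ is always an integer index, and $H_n=0$ for $n<0$.

The sampling scheme in \citet[Section~2.2]{quick21} instead draws each $\lambda_l$ from its posterior and then draws $\bz$ from a multinomial with probabilities proportional to $n_l\lambda_l$. We call this the \emph{two-stage synthesizer}. Here $n_l\lambda_l/s_l\sim\text{Gamma}(a_l+y_l,1)$. Applying $v^{-N}=\int_0^\infty t^{N-1}e^{-tv}dt/\Gamma(N)$ to $v=\sum_ln_l\lambda_l$ and integrating out the rates gives
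\begin{align}
p(\bz\given\by)=N\,K(\ba+\by+\bz)\prod_l\frac{(a_l+y_l)_{z_l}\,s_l^{z_l}}{z_l!},
\qquad K(\bmm)=\int_0^\infty\frac{t^{N-1}\,dt}{\prod_l(1+s_lt)^{m_l}}.\label{eq:stage}
\end{align}
The integral $K(\bmm)$ is finite when $\sum_lm_l>N$.

If all $q_l$ are equal, both synthesizers reduce to the multinomial-Dirichlet. In general they differ, although they have been treated as equivalent. For example, let $N=1$, $\ba=(1,1)$, $\by=(0,1)$, $b_1=3n_1$ and $b_2=n_2$. The probability of $\bz=(1,0)$ is $3/13$ under~\eqref{eq:cond} and $3-4\log2$ under~\eqref{eq:stage}. We therefore analyze both.

\subsection{The ratio of normalizing constants}
The generating function in~\eqref{eq:cond} gives
\begin{align}
H_n(\bc)=H_n(\bc+\be_l)-q_lH_{n-1}(\bc+\be_l).\label{eq:contig}
\end{align}
Let $\rho(\bc)=H_{N-1}(\bc)/H_N(\bc)$, and let $u_l(\bc)$ be the mean of $z_l/c_l$ under~\eqref{eq:cond} with $\bc$ in place of $\ba+\by$. Since $z\,(c)_z/z!=c\,(c+1)_{z-1}/(z-1)!$ for $z\ge1$,
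\begin{align}
u_l(\bc)=\frac{q_lH_{N-1}(\bc+\be_l)}{H_N(\bc)},\qquad
1+u_l(\bc)=\frac{H_N(\bc+\be_l)}{H_N(\bc)}=\frac1{1-q_l\,\rho(\bc+\be_l)}.\label{eq:u}
\end{align}
Also $\sum_lc_lu_l(\bc)=N$. Define $C(\by)=H_N(\ba+\by)\prod_l\Gamma(a_l+y_l)$. For $I=2$ this is the constant studied by \citet{quick19}, up to a factor that does not depend on $\by$.

\begin{thm}\label{thm:identity}
For all $I\ge2$, all hyperparameters and all neighbors~\eqref{eq:nbr},
\begin{align}
\frac{C(\bx)}{C(\by)}=\frac{(1-q_i/q_j)\,E[z_j\given\by]+a_j+y_j}{a_i+y_i-1},\label{eq:identity}
\end{align}
where the expectation is taken under~\eqref{eq:cond}.
\end{thm}
\begin{proof}
Let $\bc=\ba+\bw$. By~\eqref{eq:contig}, $H_N(\bc+\be_j)-H_N(\bc+\be_i)=(q_j-q_i)H_{N-1}(\bc+\be_i+\be_j)$. Dividing by $H_N(\bc+\be_i)$ and using~\eqref{eq:u},
\begin{align}
\frac{H_N(\bc+\be_j)}{H_N(\bc+\be_i)}=1+(1-q_i/q_j)\,u_j(\bc+\be_i).\label{eq:nuu}
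\end{align}
The gamma functions contribute the factor $c_j/c_i=(a_j+y_j)/(a_i+y_i-1)$.
\end{proof}

Theorem~1 of \citet{quick19} assumes $I=2$ and $a_i+y_i<a_j+y_j$. It bounds the absolute logarithm of the left side of~\eqref{eq:identity} by that of the right side with $N\max(1-q_i/q_j,0)$ in place of $(1-q_i/q_j)E[z_j\given\by]$.

\subsection{Exact requirements for differential privacy}\label{sec:main}
It remains to maximize over the $\binom{y_\cdot+I-2}{I-1}$ possible tables $\bw$, and this is the main difficulty. With $\bc=\ba+\bw$, define the penalty
\[
\nu_{ij}(\bw)=
\begin{cases}
H_N(\bc+\be_j)\,/\,H_N(\bc+\be_i)&\text{for the conditional synthesizer,}\\[2pt]
K(\bc+N\be_i+\be_i)\,/\,K(\bc+N\be_i+\be_j)&\text{for the two-stage synthesizer.}
\end{cases}
\]
In both cases, the likelihood ratio of the neighbors~\eqref{eq:nbr} at $\bz=N\be_i$ is
\[
R_{ij}(\bw)=\Bigl(1+\frac N{a_i+w_i}\Bigr)\nu_{ij}(\bw).
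\]
Let $\bw^{[k]}=(y_\cdot-1)\be_k$ be the table with all shared events in group $k$, and let $\bw_\sigma=\sigma\be_1+(y_\cdot-1-\sigma)\be_2$.

\begin{thm}\label{thm:main}
Label the groups so that $q_1\le\dots\le q_I$, and let
\begin{align}
R^*=\max\Bigl\{\max_{i<I}R_{iI}(\bw^{[1]}),\;R_{1I}(\bw^{[2]}),\;R_{I,I-1}(\bw^{[I-1]})\Bigr\}.\label{eq:main}
\end{align}
\begin{enumerate}
\item[(a)] For the two-stage synthesizer, $\eps^*=\log R^*$.
\item[(b)] For the conditional synthesizer, $\eps^*=\log R^*$ if $a_I\ge1$.
\item[(c)] For the conditional synthesizer with any $a_I>0$, $e^{\eps^*}$ is the largest of $R^*$ and the numbers $R_{1I}(\bw_\sigma)$ for integers $0<\sigma<y_\cdot-1$. These additional terms cannot in general be omitted.
\end{enumerate}
\end{thm}
\noindent The proof is in Appendix~B and rests on the lemmas of Appendix~A.

Thus, in cases (a) and (b), $\eps$-differential privacy is equivalent to $I+1$ explicit inequalities. If the $a_l$ are equal, the labeling sorts the groups by their prior expected counts. The penalty for each group $i<I$ then comes from comparing it with the \emph{largest} group, a comparison that is lost when the other groups are pooled.

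The formula is easy to evaluate. For the two-stage synthesizer it involves only one-dimensional integrals. For the conditional synthesizer, fix $\bc$, write $H_n=H_n(\bc)$, and put
\[
\tau_n=\frac{H_{n-1}}{H_n},\qquad W_n(q)=\sum_{m=0}^nq^m\frac{H_{n-m}}{H_n}.
\]
Then $W_n(q_l)=H_n(\bc+\be_l)/H_n(\bc)$, so~\eqref{eq:u} with $n$ in place of $N$ gives the second of the relations
\begin{align}
W_n(q)=1+q\tau_nW_{n-1}(q),\qquad\sum_lc_l\{W_n(q_l)-1\}=n.\label{eq:mva}
\end{align}
The first follows from the definition. Hence $\tau_n=n/\sum_lc_lq_lW_{n-1}(q_l)$, and starting from $W_0=1$ we obtain every $\nu_{ij}(\bw)=W_N(q_j)/W_N(q_i)$ in $O(NI)$ arithmetic operations. At most three such runs give $R^*$. This recursion is the mean value analysis of \citet{reiser} for closed queueing networks, whose normalizing constants are the $H_n(\bc)$ with integer $\bc$.

Two simpler guarantees are proved in Appendix~C. The first is the best possible guarantee that depends on $\ba$ and $N$ alone.

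\begin{cor}\label{cor:sup}
Fix $\ba$ and $I\ge3$, with no ordering imposed on the groups. For the conditional synthesizer,
\[
\sup_{\bn,\bb}e^{\eps^*}=\max_{i\ne j}\Bigl(1+\frac N{a_i}\Bigr)\Bigl(1+\frac N{a_j}\Bigr).
\]
For the two-stage synthesizer, the supremum is $\max_{i\ne j}(1+N/a_i)/(1-N/a_j)$ if $\min_la_l>N$, and is infinite otherwise.
\end{cor}

\begin{cor}\label{cor:root}
Let $q_I=\max_lq_l$, and let $t\in(0,1/q_I)$ solve $\sum_la_lq_lt/(1-q_lt)=N$. The conditional synthesizer satisfies
\[
e^{\eps^*}\le\max_i\Bigl(1+\frac N{a_i}\Bigr)\frac{1-q_it}{1-q_It}.
\]
\end{cor}

\subsection{Prior predictive truncation}\label{sec:trunc}
\citet{quick21} fixes public integers $0\le L_l\le U_l$, clips each $y_l$ to $[L_l,U_l]$, and restricts each $z_l$ to the same interval. By the \emph{truncated synthesizer} we mean~\eqref{eq:cond} modified in this way and renormalized, where $\sum_lL_l\le N\le\sum_lU_l$. Let
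\[
\gamma_l=1+\frac{U_l-L_l}{a_l+2L_l}.
\]

\begin{prop}\label{prop:trunc}
The truncated synthesizer satisfies $e^{\eps^*}\le\max_{i\ne j}\gamma_i\gamma_j$. Suppose that $I\ge3$, that a maximizing pair has $L_i<U_i$, $L_j<U_j$ and $L_i+L_j<y_\cdot$, and that both $(U_i,L_j)$ and $(L_i,U_j)$ are possible values of $(z_i,z_j)$. Then the bound equals the supremum of $e^{\eps^*}$ over $\bn$ and $\bb$, with the intervals held fixed.
\end{prop}
\noindent The proof is in Appendix~C.

\section{Comparison with Existing Criteria}\label{sec:ex}
In this section $N=y_\cdot$. The criterion of \citet{quick19}, as restated in equation~(7) of \citet{quick21}, is
\begin{align}
\Bigl(1+\frac N{a_i}\Bigr)\Bigl(1+\frac{N\max(1-r_i,0)}{a_{(i)}+N-1}\Bigr)\le e^\eps\ \text{ for all }i,
\qquad r_i=\frac{b_{(i)}/n_{(i)}+2}{b_i/n_i+2},\label{eq:Q}
\end{align}
where the subscript $(i)$ denotes a sum over the other groups. Its truncated counterpart, equation~(14) of \citet{quick21}, is
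\begin{align}
\gamma_i\times\frac{2N-2L_i+a_{(i)}-1}{2N-U_i-L_i+a_{(i)}-1}\le e^\eps\ \text{ for all }i.\label{eq:QT}
\end{align}

\subsection{Two groups}
Consider the conditional synthesizer with $I=2$ and $r=q_1/q_2<1$. Suppose first that $a_1=a_2=a$. By~\eqref{eq:nuu} and $E[z_2\given\by]<N$, the three terms of~\eqref{eq:main} are strictly less than
\[
\Bigl(1+\frac N{a+N-1}\Bigr)\Bigl(1+\frac{N(1-r)}a\Bigr),\qquad
\Bigl(1+\frac Na\Bigr)\Bigl(1+\frac{N(1-r)}{a+N-1}\Bigr),\qquad1+\frac Na,
\]
respectively. The middle expression is the largest, and it is the left side of~\eqref{eq:Q} for $i=1$. In this case~\eqref{eq:Q} is sufficient but overstates the loss, so it is not necessary.

With unequal shapes it is not sufficient. Let $N\ge2$ and $a_2=N/(e^\eps-1)$, and fix $a_1$ so large that~\eqref{eq:Q} holds for every $r<1$. As $r\to0$ we have $E[z_2\given\by]\to N$, and so
\[
R_{12}(\bw^{[1]})\to\Bigl(1+\frac N{a_1+N-1}\Bigr)e^\eps>e^\eps.
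\]

\subsection{Many groups}
Suppose some group has $r_i\ge1$ but $q_i<q_I$. Criterion~\eqref{eq:Q} assigns it no penalty and permits $a_i=N/(e^\eps-1)$. However, $\nu_{iI}>1$ for both synthesizers, by~\eqref{eq:nuu} and by~\eqref{eq:nuX} below. Neither is $\eps$-differentially private with this value of $a_i$.

The gap can be large. Fix a common shape $a>N/(e^\eps-1)$. For all sufficiently large $I$, criterion~\eqref{eq:Q} holds whatever $\bn$ and $\bb$ are. By Corollary~\ref{cor:sup}, the loss of the conditional synthesizer can approach $2\log(1+N/a)$, which can be arbitrarily close to $2\eps$. Conversely, \eqref{eq:Q} implies $1+N/a_i\le e^\eps$ and hence a loss of at most $2\eps$, so the factor of two is exact. If $\eps>\log2$ we may take $a\le N$, and then the loss of the two-stage synthesizer is unbounded. The limits used in Appendix~C are realized under the default prior mean $a_l/b_l=y_\cdot/n_\cdot$, by letting one group's share of the population tend to one.

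A small example can be checked by hand. Let $N=1$, and take 24 groups with $n_l=1{,}000$ and $a_l=1$, together with one group with $n_{25}=16{,}000$ and $a_{25}=2$. Under the default prior mean, the expected counts are $1/40$ and $2/5$, and the $q_l$ are $1/42$ and $1/7$. Truncation at the 2\% and 98\% Poisson quantiles gives $L_l=0$ for all $l$, $U_l=1$ for $l\le24$ and $U_{25}=2$, which leaves~\eqref{eq:cond} unchanged. The left sides of~\eqref{eq:Q} are at most $52/25$ and those of~\eqref{eq:QT} are at most $50/23$, so both criteria hold with $e^\eps=2.2$. Yet
\[
\frac{p(\bz=\be_1\given\by=\be_1)}{p(\bz=\be_1\given\by=\be_{25})}=\frac{2/37}{1/42}=\frac{84}{37}>2.27.
\]
Thus~\eqref{eq:QT} is not sufficient for the truncated synthesizer either.

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} lets a data steward compute the exact privacy loss of any proposed prior from public information. It does not affect the main attraction of the Poisson-gamma model, which is that it shrinks toward counts that reflect population sizes and prior rates. It does show that the sampling algorithm should be reported along with the prior, since~\eqref{eq:cond} and~\eqref{eq:stage} can have very different worst cases.

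The largest discrepancies in Section~\ref{sec:ex} require very unequal populations. Corollary~\ref{cor:root} shows that the conditional synthesizer pays only a small penalty when $q_It$ is small. We have not reanalyzed the mortality data of the earlier papers and make no claim about the size of the discrepancy there.

For the truncated synthesizer our answer is less complete. Proposition~\ref{prop:trunc} is sharp among guarantees that ignore $\bn$ and $\bb$, but it does not give the exact loss for specified values of them. Truncation destroys the identity~\eqref{eq:contig} on which our argument depends, and that problem remains open.

\section*{Appendix A: Properties of the Normalizing Constants}
Multiplying all $q_l$ by a constant does not change~\eqref{eq:cond}, so in this appendix we assume $q_1\le\dots\le q_I=1$. Vectors $\bc$ have positive real entries. For integer $\bc$, Lemma~\ref{lem:lc} is the familiar monotonicity of throughput in a closed network \citep[see][]{shanthikumar}. We need it for real shapes, where the individual factors need not be log-concave; \citet{johnson} study related questions. Lemmas~\ref{lem:convn} and~\ref{lem:convs} are analogues of convexity properties of the Erlang loss system \citep{messerli,harel}.

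\begin{lem}\label{lem:lc}
If $c_I\ge1$, then $\tau_1\le\tau_2\le\dots\le1$.
\end{lem}
\begin{proof}
Let $f_n=H_n-H_{n-1}$. These are the coefficients of $\prod_l(1-q_lt)^{-c_l'}$, where $\bc'=\bc-\be_I$ is nonnegative. Hence $f_n\ge0$ and $\tau_n\le1$. Logarithmic differentiation gives $nf_n=\sum_{m\ge1}p_mf_{n-m}$, where $p_m=\sum_lc_l'q_l^m$ is nonincreasing in $m$. Summing by parts and dividing by $H_{n-1}$, we get for $n\ge1$
\[
n\Bigl(\frac1{\tau_n}-1\Bigr)=p_1-\sum_{m\ge1}(p_m-p_{m+1})\frac{H_{n-1-m}}{H_{n-1}}.
\]
With $\tau_k=0$ for $k\le0$, we have $H_{n-m}/H_n=\tau_n\cdots\tau_{n-m+1}$. If $\tau_1\le\dots\le\tau_n$, then $H_{n-m}/H_n\ge H_{n-1-m}/H_{n-1}$ for all $m\ge1$. Therefore $0\le(n+1)(1/\tau_{n+1}-1)\le n(1/\tau_n-1)$, which gives $\tau_{n+1}\ge\tau_n$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:move}
Let $k\le l$. If $c_I\ge1$ or $l=I$, then $\rho(\bc+\be_k)\ge\rho(\bc+\be_l)$. Consequently, for every $\bc$, we have $u_h(\bc+\be_k)\ge u_h(\bc+\be_l)$ whenever $h=I$ or $l=I$.
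\end{lem}
\begin{proof}
Let $g_n=H_n(\bc+\be_k+\be_l)$. By~\eqref{eq:contig}, $H_n(\bc+\be_k)=g_n-q_lg_{n-1}$ and $H_n(\bc+\be_l)=g_n-q_kg_{n-1}$. Hence
\[
H_{N-1}(\bc+\be_k)H_N(\bc+\be_l)-H_{N-1}(\bc+\be_l)H_N(\bc+\be_k)=(q_l-q_k)(g_{N-1}^2-g_Ng_{N-2}),
\]
which is nonnegative by Lemma~\ref{lem:lc}. For the second statement, apply the first to $\bc+\be_h$ and use~\eqref{eq:u}.
\end{proof}

\begin{lem}\label{lem:convn}
If $c_I\ge1$, then $V_n=W_n(1)$ is increasing and convex in $n\ge0$.
\end{lem}
\begin{proof}
Inequalities between polynomials in $q$ are understood on $[0,1]$. For $n\ge1$ let $D_n=W_n-W_{n-1}$ and $d_n=D_n(1)$. By Lemma~\ref{lem:lc} the coefficients of $D_n$ are nonnegative, and by~\eqref{eq:mva}, $\sum_lc_lD_n(q_l)=1$. So $d_n>0$, and we must show that $d_{n+1}\ge d_n$. Put $\hat W_n=W_n/V_n$ and $\hat D_n=D_n/d_n$, so that
\begin{align}
\sum_lc_l\hat D_n(q_l)=1/d_n.\label{eq:dn}
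\end{align}

The polynomial $\hat W_n$ is the generating function of the distribution with masses proportional to $H_{n-m}$, $m\ge0$. These distributions increase stochastically with $n$, because $H_{n-1-m}/H_{n-m}=\tau_{n-m}$ is nonincreasing in $m$. Thus $\hat W_n\le\hat W_{n-1}$. Since $\hat W_n$ is a weighted average of $\hat W_{n-1}$ and $\hat D_n$ with positive weights,
\begin{align}
\hat D_n\le\hat W_n\le\hat W_{n-1}.\label{eq:order}
\end{align}
It follows that $G_n(\theta)=q\{\theta\hat D_n+(1-\theta)\hat W_n\}$ is nonincreasing in $\theta$. By~\eqref{eq:mva}, $D_{n+1}=q\{\tau_nD_n+(\tau_{n+1}-\tau_n)W_n\}$. Dividing by the value at $q=1$,
\begin{align}
\hat D_{n+1}=G_n(\tau_nd_n/d_{n+1}).\label{eq:Drec}
\end{align}

We prove by induction that $G_n(\tau_n)\le\hat D_n$, and obtain $d_{n+1}\ge d_n$ at each step. For $n=1$ we have $G_1(\tau_1)\le q=\hat D_1$. Assume the claim for $n$, and write $G=G_n(\tau_n)$. If $d_{n+1}<d_n$, then~\eqref{eq:Drec} gives $\hat D_{n+1}\le G\le\hat D_n$, and~\eqref{eq:dn} gives $d_{n+1}\ge d_n$, a contradiction. So $d_{n+1}\ge d_n$, and~\eqref{eq:Drec} now gives $\hat D_{n+1}\ge G$.

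Substituting $\hat D_n\ge G$ in the definition of $G$ yields $(1-q\tau_n)G\ge q(1-\tau_n)\hat W_n$. Using $\tau_n\le1$ and~\eqref{eq:order}, we conclude that
\[
(1-q\tau_n)\hat D_{n+1}\ge q(1-\tau_n)\hat W_{n+1}.
\]
This says that $\hat D_{n+1}\ge G_{n+1}(\tau_n)$. Since $G_{n+1}(\tau_n)\ge G_{n+1}(\tau_{n+1})$, the induction is complete.
\end{proof}

\begin{lem}\label{lem:convs}
If $a_I\ge1$, then $u_I(\ba+\bw_\sigma+\be_1)$ is a nondecreasing convex function of the real variable $\sigma\in[0,y_\cdot-1]$.
\end{lem}
\begin{proof}
Take $\bc=\ba+\bw_\sigma+\be_1$, so that $c_I\ge1$ and the function in question is $V_N-1$. Write $V_n=S_n/H_n$ with $S_n=\sum_{m\le n}H_m$, and let primes denote derivatives in $\sigma$. From the generating function,
\[
H_n'=-\sum_{m\ge1}\ell_mH_{n-m},\qquad S_n'=-\sum_{m\ge1}\ell_mS_{n-m},\qquad\ell_m=\frac{q_2^m-q_1^m}m\ge0.
\]
For $1\le m\le N$ put $P_m=H_{N-m}/H_N$ and $\Delta_m=V_N-V_{N-m}\ge0$, and set $P_m=\Delta_m=0$ for $m>N$. Then $V_N'=\sum_m\ell_mP_m\Delta_m\ge0$. Moreover,
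\[
V_N''=\frac{S_N''-V_NH_N''}{H_N}-2V_N'\frac{H_N'}{H_N}
=\sum_{m,k=1}^N\ell_m\ell_k\bigl\{P_mP_k(\Delta_m+\Delta_k)-P_{m+k}\Delta_{m+k}\bigr\}.
\]
Lemma~\ref{lem:lc} gives $P_{m+k}\le P_mP_k$, and Lemma~\ref{lem:convn} gives $\Delta_{m+k}\le\Delta_m+\Delta_k$. So every term is nonnegative.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{thm:main}}
\subsection*{B.1 Reduction to four properties}
We will verify the following for both synthesizers.
\begin{enumerate}
\item[(i)] For the neighbors~\eqref{eq:nbr}, $\max_{\bz}p(\bz\given\by)/p(\bz\given\bx)=R_{ij}(\bw)$, and this is nondecreasing in $j\ne i$.
\item[(ii)] Moving an event of $\bw$ to a group with a lower index does not decrease $\nu_{iI}(\bw)$ for $i<I$, and does not increase $\nu_{I,I-1}(\bw)$.
\item[(iii)] Moving an event of $\bw$ from group $I$ to group $I-1$ does not decrease $R_{I,I-1}(\bw)$.
\item[(iv)] The function $\Phi(\sigma)=(N+a_1+\sigma)\nu_{1I}(\bw_\sigma)$ is convex on $[0,y_\cdot-1]$. For the conditional synthesizer we claim this only when $a_I\ge1$.
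\end{enumerate}
By (i), we need only maximize $R_{iI}$ for $i<I$, and $R_{I,I-1}$.

If $1<i<I$, move every event of $\bw$ to group 1. By (ii), neither factor of $R_{iI}$ decreases, so $\bw^{[1]}$ is optimal. If $i=I$, move the events in groups below $I-1$ up to $I-1$ using (ii), and those in group $I$ down using (iii). So $\bw^{[I-1]}$ is optimal. If $i=1$, use (ii) to move the events in groups above 2 down to group 2, which leaves a table $\bw_\sigma$. This proves the formula in (c).

Now assume (iv), and let $\Lambda$ be the larger of the values of $R_{1I}(\bw_\sigma)=\Phi(\sigma)/(a_1+\sigma)$ at $\sigma=0$ and $\sigma=y_\cdot-1$. The convex function $\Phi(\sigma)-\Lambda(a_1+\sigma)$ is nonpositive at both endpoints, and hence throughout. This proves (a) and (b). The last assertion of (c) is proved in Section~B.4.

\subsection*{B.2 The conditional synthesizer}
With $\bc=\ba+\bw$,
\[
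\frac{p(\bz\given\by)}{p(\bz\given\bx)}=\frac{1+z_i/c_i}{1+z_j/c_j}\,\nu_{ij}(\bw).
\]
This is largest at $\bz=N\be_i$, and $H_N(\bc+\be_j)=\sum_{m\ge0}q_j^mH_{N-m}(\bc)$ increases with $q_j$. This gives (i). Property (ii) follows from~\eqref{eq:nuu}, Lemma~\ref{lem:move} with $h=I$, and $\nu_{I,I-1}=1/\nu_{I-1,I}$.

For (iii), write $u_l=u_l(\bc)$. By~\eqref{eq:u} and $\sum_lc_lu_l=N$,
\[
R_{I,I-1}(\bw)=\frac{(N+c_I)(1+u_{I-1})}{c_I(1+u_I)}=(1+u_{I-1})\Bigl(1-\frac{\sum_{l<I}c_lu_l}{N+c_I}\Bigr)^{-1}.
\]
The move lowers $c_I$ and raises $c_{I-1}$. By Lemma~\ref{lem:move} it decreases none of the $u_l$. So the right side does not decrease.

Finally, by~\eqref{eq:nuu} and Lemma~\ref{lem:convs}, $\nu_{1I}(\bw_\sigma)$ is nondecreasing and convex when $a_I\ge1$. Its product with $N+a_1+\sigma$ is then convex, which is (iv).

\subsection*{B.3 The two-stage synthesizer}
\emph{Property (i).} With $\bc=\ba+\bw$, equation~\eqref{eq:stage} gives
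\[
\frac{p(\bz\given\by)}{p(\bz\given\bx)}=\frac{c_j}{c_i}F(\bc+\bz),\qquad F(\bmm)=\frac{m_iK(\bmm+\be_i)}{m_jK(\bmm+\be_j)}.
\]
We show that moving a synthetic event from a group $l\ne i$ to group $i$ does not decrease this ratio. With $\bmm=\bc+\bz-\be_l$, the claim is $F(\bmm+\be_i)\ge F(\bmm+\be_l)$. Whether or not $l=j$, it suffices to prove
\begin{align}
(m_i+1)K(\bmm+2\be_i)K(\bmm+\be_j+\be_l)\ge m_iK(\bmm+\be_i+\be_j)K(\bmm+\be_i+\be_l).\label{eq:turan}
\end{align}
Let $\bmm'=\bmm+2\be_i+\be_j+\be_l$, whose entries sum to more than $N+2$. Put $\Pi(t)=\prod_{h\ne i}(1+s_ht)^{-m_h'}$ and
\[
M_r=\int_0^\infty t^{N+r-1}(1+s_it)^{-m_i-2}\,\Pi(t)\,dt,\qquad r=0,1,2.
\]
Let $A_r=M_r+s_iM_{r+1}$ and $\Delta=M_0M_2-M_1^2\ge0$, and let $B(\alpha,\beta)=M_0+(\alpha+\beta)M_1+\alpha\beta M_2$. The four values of $K$ in~\eqref{eq:turan} are, in order, $B(s_j,s_l)$, $B(s_i,s_i)$, $B(s_i,s_l)$ and $B(s_i,s_j)$. Expanding, the left side of~\eqref{eq:turan} minus the right side equals
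\[
(m_i+1)(s_j-s_i)(s_l-s_i)\Delta+(A_0+s_jA_1)(A_0+s_lA_1).
\]
The first term is nonnegative unless $s_i$ lies strictly between $s_j$ and $s_l$. In that case the whole expression is at least $\max(s_j,s_l)\{A_0A_1-(m_i+1)s_i\Delta\}$.

To bound this, integrate the derivative of $t^{N+r}(1+s_it)^{-m_i-1}\Pi(t)$ over $(0,\infty)$ for $r=0,1$. The boundary terms vanish, and we find that
\[
N+r-(m_i+1)s_iM_{r+1}/A_r
\]
is the mean of the increasing function $-t\Pi'(t)/\Pi(t)$ under the density proportional to $t^{N+r-1}(1+s_it)^{-m_i-1}\Pi(t)$. This mean is at least as large for $r=1$ as for $r=0$. Therefore
\[
1\ge(m_i+1)s_i\Bigl(\frac{M_2}{A_1}-\frac{M_1}{A_0}\Bigr)=\frac{(m_i+1)s_i\Delta}{A_0A_1},
\]
which proves~\eqref{eq:turan}. So $\bz=N\be_i$ is optimal. Since $K(\bc+N\be_i+\be_j)$ is nonincreasing in $j$, (i) follows.

\medskip\noindent
\emph{Properties (ii) and (iii).} For any positive $\bmm$ with $\sum_lm_l>N$, let $E_{\bmm}$ denote expectation when $T$ has density proportional to the integrand of $K(\bmm)$. Put $X_l=s_lT/(1+s_lT)$. Then
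\begin{align}
\frac{K(\bmm+\be_l)}{K(\bmm)}=1-E_{\bmm}X_l,\qquad\sum_lm_lE_{\bmm}X_l=N,\label{eq:X}
\end{align}
the second identity by integration by parts. With $\bmm=\bc+N\be_i$,
\begin{align}
\nu_{ij}(\bw)=E_{\bmm+\be_j}\Bigl[\frac{1+s_jT}{1+s_iT}\Bigr]=1+\Bigl(\frac{s_j}{s_i}-1\Bigr)E_{\bmm+\be_j}X_i.\label{eq:nuX}
\end{align}
Moving an event from group $l$ to group $k<l$ multiplies the density of $T$ by a constant times the nondecreasing function $(1+s_lt)/(1+s_kt)$. It therefore decreases the mean of no $X_h$, and (ii) follows from~\eqref{eq:nuX}. For $\bmm=\bc+N\be_I$, equation~\eqref{eq:X} gives
\[
R_{I,I-1}(\bw)=\frac{m_I(1-E_{\bmm}X_I)}{c_I(1-E_{\bmm}X_{I-1})}=\frac{1+\sum_{l<I}(c_l/c_I)E_{\bmm}X_l}{1-E_{\bmm}X_{I-1}},
\]
and (iii) follows in the same way.

\medskip\noindent
\emph{Property (iv).} If $s_1=s_2$, then $\Phi$ is linear, so assume $s_1<s_2$. Let $\bmm=\ba+\bw_\sigma+N\be_1+\be_I$ and $\chi_l(\sigma)=E_{\bmm}X_l$. By~\eqref{eq:nuX}, $\Phi=m_1+(s_I/s_1-1)m_1\chi_1$, so it suffices to show that $m_1\chi_1$ is convex.

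The distributions of $T$ form an exponential family in $\sigma$ with the statistic $Y=\log\{(1+s_2T)/(1+s_1T)\}$, which is bounded and strictly increasing in $T$. Thus $\chi_l'=\text{Cov}(X_l,Y)>0$. Differentiating the second identity in~\eqref{eq:X} gives $\sum_lm_l\chi_l'=\chi_2-\chi_1$. Hence
\[
(m_1\chi_1)'=(1-\theta)\chi_1+\theta\chi_2,\qquad\frac1\theta=1+\sum_{l\ge2}\frac{m_l}{m_1}\,\frac{\chi_l'}{\chi_1'}.
\]
Here $0<\theta<1$, the functions $\chi_1\le\chi_2$ are increasing, and each $m_l/m_1$ is decreasing. It is therefore enough to show that $\chi_l'/\chi_1'$ is nonincreasing for $l\ge2$.

We use a standard sign-change argument from total positivity \citep{karlin}. Fix $\sigma$, put $\beta=\chi_l'/\chi_1'$, and let $J=X_l-\chi_l-\beta(X_1-\chi_1)$. Then $E[J]=E[JY]=0$. With $\kappa=s_l/s_1>1$ we have $X_l=\kappa X_1/\{1+(\kappa-1)X_1\}$, so $J$ is a strictly concave function of $X_1$. It must change sign, and it cannot do so only once, since a single change at $Y=v$ would give $E[J(Y-v)]\ne0$. So $J$ is positive on an interval $v_1<Y<v_2$ and nonpositive elsewhere. Consequently
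\[
\chi_l''-\beta\chi_1''=E[J(Y-EY)^2]=E[J(Y-v_1)(Y-v_2)]\le0,
\]
which says that $(\chi_l'/\chi_1')'\le0$.

\subsection*{B.4 The additional terms in part (c) are needed}
Take $I=3$, $N=y_\cdot=25$ and, after rescaling, $(q_1,q_2,q_3)=(\eta^2,\eta,1)$. Let $Q_\sigma=(49-\sigma)_{25}$ and $\ba=(1,\,25,\,Q_7\eta^{25}/24!)$, and let $\eta\to0$. For fixed $c_1$ and $c_2$,
\[
H_{25}(c_1,c_2,a_3)\sim\eta^{25}\{Q_7+(c_2)_{25}\}/25!,\qquad H_{25}(c_1,c_2,a_3+1)\to1.
\]
The two leading terms in the first expression come from $\bz=25\be_3$ and $\bz=25\be_2$. Therefore
\[
\frac{Q_7\eta^{25}}{25!}R_{13}(\bw_\sigma)\to\frac{1+25/(1+\sigma)}{1+Q_\sigma/Q_7}.
\]
The limit is $33/16>2$ at $\sigma=7$ and is below 2 at $\sigma=24$. It is also below 2 at $\sigma=0$, because $Q_\sigma/Q_{\sigma+1}=(73-\sigma)/(48-\sigma)>3/2$ gives $Q_0/Q_7>17$. On the same scale, $R_{23}(\bw^{[1]})$ tends to $2/\{1+(26)_{25}/Q_7\}<2$, and $R_{32}(\bw^{[2]})$ tends to 0. So $R_{13}(\bw_7)>R^*$ for small $\eta$. \qed

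\section*{Appendix C: Remaining Proofs}
\begin{proof}[Proof of Corollary~\ref{cor:sup}]
By property (i), it suffices to consider the $R_{ij}(\bw)$. For the conditional synthesizer, \eqref{eq:nuu} gives $\nu_{ij}\le1+N/a_j$. For the two-stage synthesizer with $a_j>N$, equation~\eqref{eq:X} with $\bmm=\ba+\bw+N\be_i$ gives $\nu_{ij}\le1/(1-E_{\bmm}X_j)\le1/(1-N/a_j)$. This proves the upper bounds, which also hold for $I=2$.

For the lower bounds, fix $i\ne j$ and place $\bw$ in a third group. Let $s_l=\eta s_j$ for all $l\ne j$, and let $\eta\to0$. Then $q_l/q_j\to0$, so $E[z_j\given\by]\to N$ under~\eqref{eq:cond} and $\nu_{ij}\to1+N/a_j$.

For the two-stage synthesizer, rescale $t$ so that $s_j=1$. If $a_j>N-1$, monotone convergence gives
\[
\nu_{ij}\to\frac{\int_0^\infty t^{N-1}(1+t)^{-a_j}dt}{\int_0^\infty t^{N-1}(1+t)^{-a_j-1}dt}.
\]
This equals $a_j/(a_j-N)$ if $a_j>N$ and is infinite otherwise. If $a_j\le N-1$, then $K(\bmm+\be_j)\to\infty$ while its integrand stays bounded on bounded sets. So $T\to\infty$ in probability in~\eqref{eq:nuX}. For every $t_0$ we have $\nu_{ij}\ge\Pr(T>t_0)(1+t_0)/(1+\eta t_0)$, and hence $\nu_{ij}\to\infty$.
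\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
Let $i<I$, $\bc=\ba+\bw+\be_i$ and $\rho=\rho(\bc+\be_I)$, so that $q_I\rho<1$ by~\eqref{eq:u}. Lemma~\ref{lem:move} gives $\rho(\bc+\be_l)\ge\rho$ for every $l$. Hence
\[
N=\sum_lc_lu_l(\bc)\ge\sum_l\frac{a_lq_l\rho}{1-q_l\rho},
\]
and so $\rho\le t$. By~\eqref{eq:u} and~\eqref{eq:nuu}, $\nu_{iI}(\bw)=(1-q_i\rho)/(1-q_I\rho)\le(1-q_it)/(1-q_It)$. Also $\nu_{Ij}\le1$ by~\eqref{eq:nuu}. Property (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
For the neighbors~\eqref{eq:nbr}, let $\tilde\bw$ be the clipped version of $\bw$ and let $\bc=\ba+\tilde\bw$, so that $c_l\ge a_l+L_l$. The clipped version of $\bw+\be_l$ is either $\tilde\bw$ or $\tilde\bw+\be_l$. Replacing $\bc$ by $\bc+\be_l$ multiplies the probability of $\bz$ by $(c_l+z_l)/(c_l+\mu_l)$, where $\mu_l\in[L_l,U_l]$ is the mean of $z_l$ under $\bc$. This factor lies in $[1/\gamma_l,\gamma_l]$, so the likelihood ratio is at most $\gamma_i\gamma_j$.

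For sharpness, take $w_i=L_i$ and $w_j=L_j$, with the remaining shared events in a third group. Let $q_i:q_l:q_j=\eta^2:\eta:1$ for all $l\ne i,j$. The weight of $\bz$ depends on $\eta$ through the factor $\eta^{N+z_i-z_j}$, so $\mu_i\to L_i$ and $\mu_j\to U_j$ as $\eta\to0$. At a table with $(z_i,z_j)=(U_i,L_j)$, the likelihood ratio is
\[
\frac{c_i+U_i}{c_i+\mu_i}\times\frac{c_j+\mu_j}{c_j+L_j}\to\gamma_i\gamma_j.\qedhere
\]
\end{proof}

\end{document}
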